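\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\KK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\BCH}{\operatorname{BCH}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\td}{\operatorname{trdeg}}

\title{Exact Generalized Covering Radii of Binary Primitive BCH Codes at Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

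\begin{document}

\maketitle

\begin{abstract}
Let $\rho_r(\BCH(e,m))$ be the $r$-th generalized covering radius of the
binary primitive $e$-error-correcting BCH code of length $2^m-1$. We prove
that for every $e\ge2$ there is an $r_0(e)$ such that
\[
\rho_r\bigl(\BCH(e,m)\bigr)=re+1
\]
for each $r\ge r_0(e)$ and all sufficiently large $m$. The best earlier bounds
in this range were $re$ and $re+e-1$. For $e\ge3$ our upper bound needs no
assumption on $m$. Our lower bound holds for every $r\ge1$. In particular,
$\rho_r(\BCH(2,m))=2r+1$ for every $r$ and all sufficiently large $m$.
\end{abstract}

\section{Introduction}

The covering radius of a binary linear code is the least number of
parity-check columns that suffices to express any one syndrome. Elimelech,
Firer, and Schwartz \cite{EFS}, motivated by linear queries to databases,
asked the same question for several syndromes at once. The \emph{$r$-th
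generalized covering radius} $\rho_r(C)$ is the least $R$ such that any $r$
syndromes of $C$ lie in the $\F_2$-span of at most $R$ columns of a
parity-check matrix.

Let $e\ge2$, $q=2^m$ and $F=\F_q$. The binary primitive narrow-sense BCH code
$\BCH(e,m)$ has the parity-check columns
\[
h(x)=(x,x^3,\ldots,x^{2e-1})^{\mathsf T},\qquad x\in F^\times .
\]
We call $x$ the \emph{locator} of $h(x)$, and we also allow the locator $0$,
whose column is zero. When $2e-1\le2^{\lceil m/2\rceil}$, every element of
$F^e$ is a syndrome; see \cite[Section~1]{XYZ}.

Xiong, Yip, and Zullo \cite[Theorems~1.1 and~1.2]{XYZ} proved that, for fixed
$e\ge2$ and $r\ge1$ and all sufficiently large $m$,
\begin{equation}\label{eq:known}
\max\left\{re,\ \sum_{i=0}^{r-1}\left\lceil\frac{2e-1}{2^i}\right\rceil\right\}
\le\rho_r\bigl(\BCH(e,m)\bigr)\le re+e-1 .
\end{equation}
The two sides agree for $r\le2$, and they left open whether the upper bound is
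attained for $r\ge3$. Our first result shows that for large $r$ the excess
$e-1$ can be reduced to $1$.

\begin{theorem}\label{thm:upper}
For every $e\ge3$ there exists $r_0(e)$ such that, for all $r\ge r_0(e)$ and
all $m$,
\[
\rho_r\bigl(\BCH(e,m)\bigr)\le re+1 .
\]
\end{theorem}

The idea is that a large binary space of targets has a subspace of bounded
index that behaves like a Zariski-dense subset of a connected algebraic group.
We may therefore select a bounded number of targets that are generic in this
group. We begin with $d$ free locators. Then, $d-1$ times, we cover a batch of
generic targets using one locator fewer than $e$ per target. The remaining
solutions form an absolutely irreducible curve. At a suitable rational point
of this curve, more than half of all targets cost only $e$ further locators
each, and these targets span the whole space.

The second result shows that this bound cannot be lowered.

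\begin{theorem}\label{thm:lower}
Fix $e\ge2$ and $r\ge1$. For all sufficiently large $m$,
\[
\rho_r\bigl(\BCH(e,m)\bigr)\ge re+1 .
\]
Equality holds for all sufficiently large $m$ if $e=2$, or if $e\ge3$ and
$r\ge r_0(e)$.
\end{theorem}

With $re$ locators there are as many unknowns as equations, so the obstruction
is arithmetic. The possible coefficient patterns give finitely many covers of
the space of targets, and we find a Frobenius element that has no fixed point
on any of them.

We now compare these statements with earlier work. Cohen \cite{Cohen} obtained
$\rho_1=2e-1$ for large $m$. The second radius was determined by Yohananov and
Schwartz \cite{YS} for $e=2$, by Essayag and Zabokritskiy \cite{EZ} for $e=3$,
and for large $m$ and general $e$ in \cite{XYZ}. \"Ozbudak and \"Ozt\"urk
\cite{OO} showed that $\rho_3(\BCH(2,m))$ is $7$ for even $m\ge8$ and is $6$
or $7$ for odd $m\ge9$. Xiong and Yip \cite{XY} showed that
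$\rho_r(\BCH(2,m))$ is $2r$ or $2r+1$ for large $m$. Theorem~\ref{thm:lower}
decides both alternatives for large $m$.

The closest works are \cite{XYZ} and the paper of Belinsky and Zabokritskiy
\cite{BZ}. Both use $e-1$ locators shared by all targets and $e$ private
locators for each target, extending the construction of \cite{XY}. The
resulting system is studied in \cite{BZ} through completion covers with group
$S_e$, and in \cite{XYZ} through a smooth rational point at infinity. The
revised version of \cite{BZ} lowers the threshold on $m$ for the bound
$re+e-1$, but that threshold still grows linearly with $r$. We borrow from
these papers the idea of completing a shifted target by $e$ locators. The
saving comes from letting the private locators of one target shift another.

We do not obtain an explicit value of $r_0(e)$. For $e\ge3$ and
$3\le r<r_0(e)$ the exact radius remains undetermined.

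\medskip

Section~\ref{sec:lower} contains the lower bound, and
Section~\ref{sec:geometry} the construction that proves
Theorem~\ref{thm:upper}. Section~\ref{sec:consequences} collects consequences.

\section{The lower bound}\label{sec:lower}

We first fix notation and tools for the whole paper. The field $k$ is
algebraically closed of characteristic two; in this section
$k=\overline{\F}_2$. Generic points are taken in a large algebraically closed
extension $\KK$ of $k$. Let $G=\A^e$, regarded as an additive group, and put
$\Sigma(x)=\sum_ih(x_i)$ for a tuple $x$.

The Jacobian of $\Sigma:\A^e\to G$ is a Vandermonde matrix in the $x_i^2$, so
$\Sigma$ is \'etale where the $x_i$ are distinct. By the BCH bound, an $e$-set
of nonzero locators is determined by its image. Hence $\Sigma:\A^e\to G$ is an
\'etale Galois cover with group $S_e$ over a dense open subset of $G$.

\begin{lemma}[Chebotarev; see {\cite[Theorem~3]{Entin}}]\label{lem:cheb}
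Let $X\to Y$ be a finite \'etale Galois cover over $\F_q$ with group $\Gamma$,
where $Y$ is normal and absolutely irreducible. Let $\Gamma_0$ be the
geometric Galois group, and let $\mathcal C$ be a conjugation-stable subset of
the coset of $\Gamma_0$ that acts as $x\mapsto x^q$ on constants. Then
$(|\mathcal C|/|\Gamma_0|+O(q^{-1/2}))q^{\dim Y}$ points of $Y(\F_q)$ have
Frobenius in $\mathcal C$. The implied constant depends only on the number of
variables and on the number and degrees of the defining polynomials.
\end{lemma}

We follow the standard method of producing transpositions from simple
ramification (compare \cite{Harris}). The work lies in showing, in
characteristic two, that different patterns do not ramify together.

\subsection{Patterns and their ramification}

Let $V$ be a binary space of dimension $r$. We regard an $r$-tuple of
syndromes as a point of $\Hom(V,G)\cong\A^{re}$. A \emph{pattern} on $V$ is a
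family $v_1,\ldots,v_n$ of nonzero linear forms on $V$. It defines the map
\[
\phi:\A^n\to\Hom(V,G),\qquad \phi(x)(c)=\sum_iv_i(c)\,h(x_i).
\]
For a subspace $U$ put $\Supp U=\{i:v_i|_U\ne0\}$. The pattern is
\emph{minimal} if $n=re$ and $|\Supp U|>e\dim U$ whenever $0\ne U\ne V$. Until
Section~\ref{sec:derange} we fix a minimal pattern and assume $r\ge2$. Taking
$U=\ker v$ shows that each form $v$ occurs at most $e-1$ times.

Let $\cP_U=U\otimes_{\F_2}\KK[X]_{<e}$. For $f\in\cP_V$ and $v\in V^*$, let
$f_v\in\KK[X]$ be the image of $f$ under $v$. Put $f_i=f_{v_i}$, and write
$[f]$ for the projective point of $f$. For $x\in\A^n$ let
$\ell_i(f)=f_i(x_i)$, and let $J(x)$ be the determinant of
$\ell_1,\ldots,\ell_n$. The Jacobian matrix of $\phi$ is the entrywise square
of the matrix of the $\ell_i$, so its determinant is $J^2$. Squaring
coefficients identifies $\cP_V$ with the linear forms on $\Hom(V,G)$, in such
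a way that
\begin{equation}\label{eq:pairing}
\langle f,\phi(x)\rangle=\sum_ix_if_i(x_i)^2 .
\end{equation}

By the matroid partition theorem \cite{Edmonds}, any $re$ forms satisfying
$|\Supp U|\ge e\dim U$ for all $U$ can be split into $e$ bases of $V^*$. Give
the $x_i$ a common value on each basis, with different values on different
bases. Then the $\ell_i$ are independent, by interpolation. So $J\ne0$ for
every such family.

Suppose that the $\ell_i$ have corank one at $x$. Let $f$ span their common
kernel, let $\sum\xi_i\ell_i=0$ be their relation, and put $\eta_i=f_i'(x_i)$.
Products of vectors are taken coordinatewise. Then $\xi^2$ spans $\ker d\phi$.
By Jacobi's formula, $\nabla J(x)$ equals $\xi\eta$ up to a nonzero factor.
Put
\[
\beta=\sum_i\eta_i\xi_i^3 .
\]

We need three facts about the splitting field of $\prod_{v\ne0}f_v$ over
$k(f)$ for a generic $f\in\cP_V$. Let $y$ be a root of $f_v$.
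\begin{itemize}
\item[(V1)] At some valuation, $y$ has a pole and all other roots of all the
$f_w$ are integral.
\item[(V2)] At some valuation with value group $\mathbb Z$, the element
$f_v'(y)$ has order $1$, and $f_w'(y^*)$ is a unit for all $w\ne v$ and all
roots $y^*$ of $f_w$.
\item[(V3)] The Galois group is $\prod_{v\neq0}S_{e-1}$.
\end{itemize}
Indeed, for $w\ne v$ the polynomials $f_v$ and $f_w$ are independent and
generic. So along the zero locus of the leading coefficient or of the
discriminant of $f_v$, the polynomial $f_w$ keeps its degree and has distinct
roots. The leading coefficient gives (V1), and also (V2) when $e=2$. When
$e\ge3$, the divisor on which $y$ meets another root of $f_v$ gives (V2). Its
inertia group transposes these two roots and fixes all others, which gives
(V3).

\begin{lemma}\label{lem:R}
Besides the hyperplanes $x_i=x_j$ with $v_i=v_j$, the hypersurface $J=0$ has
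exactly one component $R$. At a generic point $x$ of $R$ the corank is one,
$[f]$ is generic, and $\phi$ has local degree two. In particular,
$\Delta=\overline{\phi(R)}$ is a hypersurface.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_{n-1}$ be algebraically independent. For every $v\ne0$, the
family $v_1,\ldots,v_{n-1},v$ has nonzero determinant, by minimality and the
partition theorem. Hence $\ell_1,\ldots,\ell_{n-1}$ have a one-dimensional
kernel $\langle f\rangle$, and $f_v\ne0$ for all $v\ne0$. The $x_i$ are
therefore algebraic over $k([f])$, so $[f]$ is generic. The same applies to
any $n-1$ coordinates.

Thus a generic point of a component other than the listed hyperplanes is
obtained by choosing distinct roots $x_i$ of the $f_i$ for a generic $f$. By
(V3), all such choices are conjugate. Such a component exists: above, we may
take for $x_n$ a root of $f_n$ not yet used.

Let $x$ be generic on $R$, and choose $f$ and $\xi$ over $k(R)$. The completed
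local ring at $x$ of the fibre of $\phi$ is a quotient of $\KK[[t]]$ of length
at least two. Suppose that the length exceeds two. Then $\phi$ is constant
modulo $t^3$ along an arc $x+t\xi^2+O(t^2)$, and \eqref{eq:pairing} gives
$\sum x_i(\eta_i\xi_i^2)^2=0$. Differentiating in $k(R)$, we get
$\sum(\eta_i\xi_i^2)^2dx_i=0$. Up to a scalar, the only relation among the
$dx_i$ is $\sum\eta_i\xi_i\,dx_i=0$. So $\eta_i\xi_i^3$ takes a single value
on the support of $\xi$. By the Vandermonde determinant, this support contains
$i,j$ with $v_i\ne v_j$. Then $\eta_i/\eta_j$ is a cube, contrary to (V2).
\end{proof}

\subsection{The branch divisor determines the pattern}

The vanishing of $\beta$ on $R$ means that $\ker d\phi$ is tangent to $R$. The
next two lemmas show that this happens only for self-dual patterns with $e=2$.

Split the indices into bases $B_1,\ldots,B_e$. For $z\notin B_j$, let $B(z,j)$
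be the unique circuit in $B_j\cup\{z\}$. For a set $B$ of indices, let $U|_B$
be the image of $U$ under $(v_l)_{l\in B}$.

\begin{lemma}\label{lem:circuit}
Suppose that $\beta=0$ on $R$, and let $B=B(z,j)$. Then there is a subspace
$U=U(z,j)$ with $\dim U|_B=1$ and $|\Supp U\setminus B|=e\dim U-2$.
\end{lemma}

\begin{proof}
Put $x_l=a$ for $l\in B$, where $a$ and the $x_l$ with $l\notin B$ are
independent variables. Specializing to a common value on each basis shows that
the $\ell_l$ with $l\ne z$ are independent. So $x$ has corank one, and $\xi$
is the indicator vector of $B$. Choose $f$ over $k(x)$.

For a subspace $U'$ put
\[
N(U')=|\Supp U'\setminus B|,\qquad \delta(U')=e\dim U'-\dim U'|_B-1 .
\]
Since the corank is one, $N(U')\ge\delta(U')$. For $p\ne0$ in $\cP_V$, let
$U_p$ be the smallest subspace with $p\in\cP_{U_p}$. Then $p_l\ne0$ for
$l\in\Supp U_p$. If $\ell_l(p)=0$ for all $l\notin B$, the $x_l$ with
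$l\in\Supp U_p\setminus B$ are algebraic over $k([p])$, and therefore
\begin{equation}\label{eq:count}
\td_{k(a)}k(a,[p])\ge N(U_p)\ge\delta(U_p).
\end{equation}

Put $U=U_f$ and $b=\dim U|_B$. Define $E_0,E_1:\cP_U\to L=U|_B\otimes\KK$ by
$E_0p=(p_l(a))_{l\in B}$ and $E_1p=(p_l'(a))_{l\in B}$. The projective space
of $\ker E_0$ has dimension $\delta(U)$. By \eqref{eq:count},
$N(U)=\delta(U)$ and $[f]$ is generic in this space over $k(a)$. Minimality
gives $b\ge1$. By genericity, $\theta=E_1f$ lies in no proper subspace of $L$
defined over $\F_2$. It remains to prove that $b=1$.

Since $\theta\ne0$, the hypersurface $J=0$ is smooth at $x$. Extend a multiple
of $\xi$ to a vector of cofactors. The polynomial $\sum\xi_l^2\,\partial_lJ$
vanishes on $J=0$ near $x$, because $\beta=0$ on $R$ and also on the
hyperplanes of Lemma~\ref{lem:R}. Its gradient at $x$ is a nonzero multiple of
$\partial_a(\nabla J(x))$ and must be proportional to $\nabla J(x)$. Hence
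$\partial_a\theta\in\langle\theta\rangle$.

Let $W=\{p\in\cP_U:\ell_l(p)=0\text{ for }l\notin B\}$. Then $\dim W\ge b+1$
and $W\cap\ker E_0=\langle f\rangle$, so $\dim W=b+1$ and $E_0W=L$. The
element $g=\partial_af$ lies in $W$. It satisfies $E_0g=\theta$, and also
$E_1g=\partial_a\theta$ because $f''=0$. After adding a multiple of $f$ to
$g$, we have
\begin{equation}\label{eq:fg}
E_0f=0,\qquad E_1f=E_0g=\theta,\qquad E_1g=0 .
\end{equation}

Suppose that $b\ge2$. Both $E_0$ and $E_1$ induce maps
$W/\langle f,g\rangle\to L/\langle\theta\rangle$, and the first is an
isomorphism. Choosing an eigenvalue, we find $\tau\in\KK$ such that
$E=E_1+\tau E_0$ does not map $W$ onto $L$.

If $\tau=0$, then $W\cap\ker E_1$ has dimension at least two. For an element
$p$ of this space that is generic over $k(x)$, the first inequality in
\eqref{eq:count} is strict. But $E_1p=0$ confines $[p]$ to a projective space
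of dimension $\delta(U_p)$ over $k(a)$, a contradiction.

Now let $\tau\ne0$, and put $p=g+\tau f$. For some nonzero form $\omega$ on
$L$ there is a relation
\begin{equation}\label{eq:relation}
\omega\circ E=\sum_{l\notin B}\zeta_l\ell_l\qquad\text{on }\cP_U .
\end{equation}
For $l\notin B$, the element $\partial_lg+\tau\,\partial_lf$ is killed by $E$,
by \eqref{eq:fg}. It is also killed by $\ell_{l'}$ for $l'\notin B\cup\{l\}$,
while $\ell_l$ takes the value $p_l'(x_l)$ on it. Thus $\zeta_lp_l'(x_l)=0$.

Since $E_0p=\theta$, we have $U_p|_B=U|_B$, so some $c\in U_p$ has
$\omega(c|_B)\ne0$. Restrict \eqref{eq:relation} to $c\otimes\KK[X]_{<e}$. By
Hermite interpolation, $\zeta_l\ne0$ for at least $e-1$ indices
$l\in\Supp U_p\setminus B$. For each of them, $x_l$ is a double root of the
nonzero polynomial $p_l$. This is impossible if $e=2$. If $e\ge3$, take two
such indices $l,l'$.

We claim that the $b$ conditions $Ep=0$ and the four double-root conditions
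are independent on $\cP_{U_p}$. The latter four are independent by Hermite
interpolation; here, if $v_l=v_{l'}$ on $U_p$, then $p_l$ has two double roots
and $e\ge5$. So it suffices to show that $E$ maps their common kernel onto
$L$. If $v_l=v_{l'}$ on $U_p$, use the elements $c(X-x_l)^2(X-x_{l'})^2$ with
$c\in U_p$. Otherwise, use $c(X-x_l)^2$ with $v_{l'}(c)=0$ and
$c(X-x_{l'})^2$ with $v_l(c)=0$. Since $\tau\ne0$, each of these is mapped to
a nonzero scalar times $c|_B$, and the claim follows.

Hence $[p]$ lies in a projective space of dimension $\delta(U_p)-4$ defined
over $k(a,\tau,x_l,x_{l'})$. This contradicts \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:selfdual}
If $\beta=0$ on $R$, then $e=2$ and the code $C=\{(v_i(c))_i:c\in V\}$ is
self-dual.
\end{lemma}

\begin{proof}
Let $(c_y)_{y\in B_i}$ be the basis of $V$ dual to $B_i$. An index $y\in B_j$
lies in $B(z,j)$ exactly when $v_z(c_y)=1$. Call indices $y,z$ in different
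bases \emph{partners} if $v_y(c_z)=v_z(c_y)=1$.

Let $z\in B_i$, $B=B(z,j)$ and $U=U(z,j)$. The set $\Supp U$ has at least
$\dim U-1$ elements in each of $B_i\setminus B$ and $B_j\setminus B$, and at
least $\dim U$ in every other basis. By Lemma~\ref{lem:circuit}, these bounds
are all attained. So, for each $l\ne j$, the space $U$ is spanned by the $c_y$
with $y\in B_l\cap\Supp U$, and $z\in\Supp U$. Together with $\dim U|_B=1$,
this gives:
\begin{itemize}
\item[(a)] $c_z\in U$, and $c_y\in U$ for every $y\in\Supp U\setminus B_j$;
\item[(b)] $B\cap\Supp U$ consists of $z$ and its partners in $B_j$, and
$v_y=v_z$ on $U$ for each such partner $y$.
\end{itemize}
Since $\sum_{y\in B}v_y=0$, the index $z$ has at least one partner in $B_j$.

Let $e\ge3$. If $z$ has only one partner $y$ in $B_j$, then
$|\Supp U|=e\dim U$, so $U=V$ and $v_y=v_z$. No form occurs $e$ times, so for
some $j$ the index $z$ has two partners $y_1,y_2\in B_j$. Let $w$ be a partner
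of $z$ in a third basis $B_l$. We apply (a) and (b) three times. First,
$U(z,l)$ contains $c_{y_1}$ and $c_{y_2}$, so
$v_w(c_{y_1})=v_w(c_{y_2})=1$. Next, $U(z,j)$ contains $c_w$, so
$v_{y_1}(c_w)=1$, and $w$ is a partner of $y_1$. Finally, $U(y_1,l)$ contains
$c_{y_1}$, hence $c_z$, hence $c_{y_2}$. Therefore
$v_w(c_{y_2})=v_{y_1}(c_{y_2})=0$, a contradiction.

So $e=2$. The kernel of $U\to U|_B$ has dimension $\dim U-1$ and support of
size at most $2\dim U-2$, so it is zero. Hence $U=\langle c_z\rangle$ and
$\Supp U\subseteq B$. Thus $v_y(c_z)=1$ implies $v_z(c_y)=1$ for $y,z$ in
different bases. By symmetry the converse holds too, so $\Supp U=B$. The
codewords of the $c_z$ therefore lie in $C^\perp$, and $C=C^\perp$ because
$n=2r$.
\end{proof}

For $v\in V^*\setminus\{0\}$, let $\epsilon_v\in\Hom(V,G)$ be the map
$c\mapsto(0,\ldots,0,v(c))$.

\begin{proposition}\label{prop:branch}
Let $x$ be generic on $R$, and put $s=\phi(x)$.
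\begin{enumerate}
\item[(i)] For no $v\ne0$ is $\Delta$ invariant under translation by the line
$k\epsilon_v$.
\item[(ii)] Let $(\tilde v_i)$ be any minimal pattern on $V$. If
$\tilde\phi(\tilde x)=s$ and $\tilde J(\tilde x)=0$, then the pairs
$(\tilde v_i,\tilde x_i)$ are a permutation of the pairs $(v_i,x_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in\cP_V$ be a nonzero conormal vector to $\Delta$ at $s$. We claim that
$g$ is proportional to $f(X+\mu)$ for some $\mu$, and that $\mu=0$ unless
$e=2$ and $C$ is self-dual.

The covector $(g_i(x_i)^2)_i$ is the pull-back of $g$. It kills the tangent
space of $R$, so it equals $\lambda^2\xi\eta$ for some $\lambda$. It also
kills $\xi^2$, so $\lambda^2\beta=0$. If $\beta\ne0$, then $\lambda=0$ and
$g\in\langle f\rangle$.

Otherwise $e=2$ and $C=C^\perp$. Identify $V$ with $C$, and write
$f=\eta X+\eta^0$, so that $x=\eta^0/\eta$. Both $\eta$ and $x\eta$ are
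orthogonal to $C$, so we may take $\xi=\eta$. Then
$g\in\lambda\eta+\langle f\rangle$, and we must exclude
$g\in\langle\eta\rangle$. Since $\sum\xi_i\eta_i^3=0$, there are
$y,y^0\in C\otimes k(R)$ with $y^0+xy=\eta^3$. The arc
\[
\frac{\eta^0+ty^0}{\eta+ty}=x+t\eta^2+t^2\eta y+\cdots
\]
lies in $R$, and its image in $\Delta$ is $s+O(t^2)$. If $\eta$ were conormal,
it would kill the coefficient of $t^2$ in this image. That is,
$0=\sum\eta_i^3y_i=\sum x_iy_i^2$. Differentiating gives $\sum y_i^2dx_i=0$,
so $y\in\langle\eta\rangle$ and $\eta^3\in C\otimes\KK$. As $[\eta]$ is
generic, polarization shows that $C$ is closed under products. Then $C$ has a
basis of words with disjoint supports. One of them has weight at most two,
contrary to minimality. This proves the claim.

By the claim, every $g_v$ with $v\ne0$ has degree $e-1$. Hence
$\langle g,\epsilon_v\rangle\ne0$, which proves (i).

In (ii), the point $s$ has transcendence degree $n-1$, whereas the hyperplanes
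of Lemma~\ref{lem:R} have images of dimension at most $n-2$. So $\tilde x$ is
generic on $\tilde R$, and $\tilde\Delta=\Delta$. By the claim, $\tilde f$ is
proportional to some $f(X+\mu)$. If $\mu\ne0$, one of the two patterns is
self-dual, and by symmetry we may assume that $\sum\tilde v_i=0$. In all
cases, comparing first coordinates gives
\[
\sum_ix_iv_i=\sum_i(\tilde x_i+\mu)\tilde v_i ,
\]
where $\tilde x_i+\mu$ is a root of $f_{\tilde v_i}$. By (V1), the same roots
occur on both sides. After reordering, $\tilde v_i=v_i$ and
$\tilde x_i=x_i+\mu$.

Put $s_1(c)=\sum v_i(c)x_i$. If $\mu\ne0$, comparing sums of cubes gives
$s_1(c)\in\{0,\mu\}$ for all $c$. Since $r\ge2$, some $c\ne0$ then has
$s_1(c)=0$, contrary to (V1).
\end{proof}

\subsection{A Frobenius element without fixed points}\label{sec:derange}

Now let $r\ge1$ and $V=\F_2^r$, and let $\mathbf s$ be a generic point of
$\Hom(V,G)$. Let $\Omega_1$ be the set of pairs $(c,y)$, where $c\ne0$ and $y$
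is one of the $e$ locators whose columns sum to $\mathbf s(c)$. For $j\ge2$,
let $\Omega_j$ consist of the data $(U,\{(v_i,x_i)\})$, where $\dim U=j$, the
$v_i$ form a minimal pattern on $U$, and $\phi(x)=\mathbf s|_U$. The pairs
$(v_i,x_i)$ are unordered.

These sets are finite. The locators occurring in them generate a finite Galois
extension of $\F_2(\mathbf s)$. Let $\Gamma$ be its group and $\Gamma_0$ its
geometric group.

\begin{lemma}\label{lem:transposition}
For every $\omega\in\Omega_j$, some element of $\Gamma_0$ acts on
$\Omega_1\cup\cdots\cup\Omega_j$ as a transposition moving $\omega$.
\end{lemma}

\begin{proof}
Let $j=1$ and $\mathbf s(c)=\Sigma(x_1,\ldots,x_e)$. Put
$\gamma=(x_1+x_2)x_1^{2e-2}$. Consider the valuation $x_1\to\infty$ with
residue field $k(\gamma,x_3,\ldots,x_e)$. The transposition of $x_1$ and $x_2$
belongs to its inertia group. Its centre in $G$ is the hypersurface
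parametrized by $\Sigma(x_3,\ldots,x_e)+(0,\ldots,0,\gamma)$. Along the
preimage of this hypersurface in $\Hom(V,G)$, every $\mathbf s(c')$ with
$c'\ne0,c$ remains generic, so its locators are unramified. This settles
$j=1$.

Let $j\ge2$, and let $U$, $R$ and $\Delta$ belong to the pattern of $\omega$.
Since $\A^{je}$ is irreducible, $\Gamma_0$ is transitive on the solutions with
this pattern. So it suffices to transpose any two of them. Let $\Delta_V$ be
the preimage of $\Delta$ in $\Hom(V,G)$. Extend the valuation along $\Delta_V$
to $\overline{k(\mathbf s)}$. Let $I$ be its inertia group, and let $s$ be the
reduction of $\mathbf s|_U$.

Let $U'\ne U$ have dimension at most $j$. Some form vanishes on $U'$ but not
on $U$. By Proposition~\ref{prop:branch}(i), $\Delta_V$ is therefore not a
preimage from $\Hom(U',G)$, and so it dominates that space. Hence $I$ fixes
all solutions on $U'$.

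Next, every solution $\tilde x$ for a minimal pattern on $U$ is integral. (The
argument is a simple instance of the principle that non-properness loci are
ruled; compare \cite{Jelonek}.) Let $Z$ be a proper closed set outside which
$\tilde\phi$ is finite. Suppose that $\tilde x_i$ has a pole, and replace it
by $\tilde x_i+\gamma\tilde x_i^{2-2e}$ with $\gamma\in k$. The new point is
not integral, but its image is integral and reduces to
$s+\gamma\epsilon_{\tilde v_i}$. This reduction must lie in $Z$. Thus
$\Delta+k\epsilon_{\tilde v_i}\subseteq Z$. As $\Delta$ is an irreducible
hypersurface, this contradicts Proposition~\ref{prop:branch}(i).

By Hensel's lemma, $I$ fixes each solution whose reduction has $\tilde J\ne0$.
By Proposition~\ref{prop:branch}(ii), the remaining solutions reduce, after
reordering, to a single generic point $x$ of $R$. By Lemma~\ref{lem:R}, the
strictly henselian local ring of $\A^{je}$ at $x$ is a domain of degree two
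over that of $\Hom(U,G)$ at $s$. So exactly two solutions reduce to $x$, and
$I$ interchanges them. They differ as unordered solutions because the
coordinates of $x$ are distinct.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:lower}]
Every coset of $\Gamma_0$ contains an element with no fixed point on
$\bigcup_j\Omega_j$. Indeed, suppose that $\sigma$ fixes $\omega\in\Omega_j$,
with $j$ least possible. Multiply $\sigma$ by the element from
Lemma~\ref{lem:transposition}. This leaves the action on the earlier sets
unchanged and lowers the number of fixed points in $\Omega_j$. Repeating this
step removes all fixed points.

Remove from $\Hom(V,G)$ a proper closed set, independent of $m$, so that two
conditions hold on the complement. First, the covers given by all minimal
patterns on all nonzero subspaces are finite and \'etale. Second, no
restriction $s|_U$ is in the image of a pattern of length less than $e\dim U$.
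By Lemma~\ref{lem:cheb}, for large $m$ the complement has an $F$-point $s$
whose Frobenius has no fixed point on $\bigcup_j\Omega_j$.

Suppose that $s$ is covered by at most $re$ columns. Then $s=\phi(x)$ for a
pattern of length at most $re$ and an $F$-rational $x$. We have
$|\Supp U|\ge e\dim U$ for all $U$, with equality for $V$. Let $U$ be a
smallest nonzero subspace with equality. The nonzero restrictions of the $v_i$
to $U$ form a minimal pattern with an $F$-rational solution. This gives a
fixed point of Frobenius, a contradiction.
\end{proof}

\section{The geometric construction}\label{sec:geometry}

In this section $e\ge3$, and $k$ is any algebraically closed field of
characteristic two. Let $\psi$ be the canonical additive character of $\F_q$.
Weil's bound \cite[Theorem~5.38]{LN} states that
\begin{equation}\label{eq:weil}
\Bigl|\sum_{x\in\F_q}\psi(\lambda\cdot h(x))\Bigr|\le(2e-2)\sqrt q
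\qquad(0\ne\lambda\in\F_q^e).
\end{equation}
By the Lang--Weil estimate \cite{LW}, a variety with $(1+o(1))q^D$ points over
all large extensions $\F_q$ of a finite field has dimension $D$ and exactly
one geometric component of that dimension. In a family over an irreducible
base, the number and dimensions of the geometric components of the fibres are
constant over a dense open set \cite[\S9]{EGA}. This lets us check such
statements after specializing to finite fields.

We also use the usual criterion behind Bertini's theorem \cite{Jouanolou}: if
the square of a variety over a field is irreducible, then the variety is
absolutely irreducible. In the next lemma we verify the criterion by a
second-moment count, following the approach of Poonen and Slavov \cite{PS}.

\begin{lemma}\label{lem:bertini}
Let $T$ be an irreducible variety over $k$, let $1\le n\le e$, and let
$\pi:T\to G$ have image of dimension $\delta>e-n$. If $\sigma\in G$ is generic
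over $k$, then
\[
\{(t,y)\in T\times\A^n:\Sigma(y)=\pi(t)+\sigma\}
\]
is absolutely irreducible of dimension $\dim T+n-e$. It is generically finite
over its image in $T$.
\end{lemma}

\begin{proof}
This is the generic fibre of $\pi+\Sigma:T\times\A^n\to G$. We may shrink $T$
so that all nonempty fibres of $\pi$ have dimension $\dim T-\delta$. Let $Z$
be the square of $T\times\A^n$ over $G$, and put $D=2\dim T+2n-e$. After
specializing to a finite field, we have
\[
|Z(\F_q)|=q^{-e}\sum_{\lambda\in\F_q^e}
\Bigl|\sum_{t}\psi(\lambda\cdot\pi(t))\Bigr|^2
\Bigl|\sum_x\psi(\lambda\cdot h(x))\Bigr|^{2n}.
\]
The term $\lambda=0$ is $(1+o(1))q^D$. By \eqref{eq:weil} and Parseval's
identity, the other terms contribute $O(q^{n+2\dim T-\delta})=o(q^D)$. So $Z$
has dimension $D$, with a single component of that dimension. Hence
$\pi+\Sigma$ is dominant, and the square of its generic fibre is irreducible.
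The last assertion holds because the $y_i$ are distinct at the generic point.
\end{proof}

\subsection{Saving one locator}

Fix a connected closed subgroup $H\subseteq G$ of positive dimension over $k$.
Put
\[
\kappa=2\cdot e!,\qquad M=\kappa(e+1)+1,\qquad d=2e+M-1,\qquad A=H^{2M+2}.
\]
The free locators are $z=(u,\tilde u,p)\in\A^e\times\A^e\times\A^{M-1}=\A^d$.
Put $\sigma_M=\Sigma(p)$, and $\sigma_l=\Sigma(p)+h(p_l)$ for $l<M$. If $z$ is
generic, then each $\sigma_l$ is generic in $G$.

For targets $\alpha=(a_0,\ldots,a_M,\tilde a_0,\ldots,\tilde a_M)\in A$,
consider the following equations in $e$-tuples $y^{(l)},\tilde y^{(l)}$
$(1\le l\le M)$ and $w,\tilde w$:
\begin{align}
\Sigma(y^{(l)})&=a_l+\sigma_l,&
\Sigma(w)&=a_0+\Sigma(u)+\sum_{l=1}^Mh(y^{(l)}_1),\label{eq:half1}\\
\Sigma(\tilde y^{(l)})&=\tilde a_l+\sigma_l,&
\Sigma(\tilde w)&=\tilde a_0+\Sigma(\tilde u)+\sum_{l=1}^Mh(\tilde y^{(l)}_1).
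\label{eq:half2}
\end{align}
Let $L_z$ be the variety of all $(\alpha,y,w,\tilde y,\tilde w)$ that satisfy
these equations together with
\[
w_1=\tilde w_1 .
\]
A point of $L_z$ covers $2M+2$ targets by the locators $z$ and $(2M+2)e-1$
further locators.

\begin{lemma}\label{lem:link}
Let $z,z'$ be independent generic points of $\A^d$. Then $L_z$ and
$L_z\times_AL_{z'}$ are absolutely irreducible, of dimensions $\dim A-1$ and
$\dim A-2$. Both are generically finite over their images in $A$.
\end{lemma}

\begin{proof}
We treat the fibre product; for $L_z$, omit the primed steps. Apply
Lemma~\ref{lem:bertini} twice with $n=e$, using $\sigma_l$ and then
$\sigma_l'$. It shows that the triples $(a_l,y^{(l)},y'^{(l)})$ form an
absolutely irreducible variety $Y_l$ over $k(p,p')$. Since $a_l$ is
nonconstant on $Y_l$, so are $y_1^{(l)}$ and $y_1'^{(l)}$, by symmetry.
Therefore $a_0+\sum_lh(y_1^{(l)})$ and its primed version are dominant maps
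$H\times\prod_lY_l\to G$.

Two more applications with $n=e$, using $\Sigma(u)$ and $\Sigma(u')$, adjoin
$w$ and $w'$. Multiply the result by a second copy of $H\times\prod_lY_l$,
which carries the variables with a tilde. On this irreducible variety, the map
\[
\pi=\tilde a_0+\sum_lh(\tilde y_1^{(l)})+h(w_1)
\]
and its primed version $\pi'$ are dominant. Apply the lemma to $\pi$ with
$n=e-1$ and $\sigma=\Sigma(\tilde u)$. This adjoins
$\tilde w_2,\ldots,\tilde w_e$. The new variety dominates a hypersurface of
the previous one, so on it $\pi'$ has image of dimension at least $e-1\ge2$. A
last application, with $n=e-1$ and $\sigma=\Sigma(\tilde u')$, completes the
proof.
\end{proof}

For generic $z$, the closure of the image of $L_z$ is thus an irreducible
hypersurface $D_z\subset A$. The next lemma says that $D_z$ determines $z$ up
to finitely many choices.

\begin{lemma}\label{lem:rigid}
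Let $z$ be generic over $k$. If $D_z$ is defined over an algebraically closed
field $k_1\supseteq k$, then $z\in k_1^d$.
\end{lemma}

\begin{proof}
Suppose not, and put $k_0=\overline{k_1(z)}$. Add $t$ to one member of a
separating transcendence basis of $k_1(z)/k_1$. This defines a $k_1$-embedding
$k_1(z)\to k_0[[t]]$, $z\mapsto z(t)$, with $z(0)=z$ and $z(t)\ne z$.

Take a generic point of $L_z$ over $k_0$. By the proof of
Lemma~\ref{lem:link}, each of \eqref{eq:half1} and \eqref{eq:half2} defines an
irreducible variety. Let $K$ and $\tilde K$ be their function fields over
$k_0$. The irreducible variety $L_z$ is the fibre product of these two along
the nonconstant functions $w_1,\tilde w_1$. So $K$ and $\tilde K$ are
subfields of $k_0(L_z)$ that are algebraically independent over $k_0(w_1)$.
Each $e$-tuple of locators has distinct coordinates, so all locators are
separable over $k_1(z,\alpha)$.

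Since $D_z$ is defined over $k_1$, the fields $k_1(\alpha)$ and $k_0$ are
linearly disjoint over $k_1$. The embedding therefore extends to
$k_1(z,\alpha)$, fixing $\alpha$, and then to the locators by Hensel's lemma.
We obtain power series that satisfy the equations of $L_{z(t)}$ with the same
$\alpha$.

By uniqueness in Hensel's lemma, the coefficients of $y^{(l)}(t)$ lie in
$K_l=k_0(y^{(l)})$, those of $w(t)$ in $K$, and those of $\tilde w(t)$ in
$\tilde K$. Moreover, these series are compatible with permuting the
coordinates of $w$, or of $y^{(l)}$ inside $K_l$. The coefficients of
$w_1(t)=\tilde w_1(t)$ lie in $K\cap\tilde K$, so they are algebraic over
$k_0(w_1)$. By symmetry, those of $w_i(t)$ are algebraic over $k_0(w_i)$.

\smallskip
\emph{Step 1: the locators move by a single affine map.}
Write $y_l=y_1^{(l)}$. The coordinates of $y^{(l)}$ generate the
transcendental extension $K_l/k_0$, so $dy_l\ne0$ by symmetry. Choose a
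derivation $\partial_l$ of $K_l/k_0$ with $\partial_ly_l=1$. Extend it to $K$
so that it kills $a_0$ and the other fields $K_{l'}$. Put
$\nu(x)=(1,x^2,\ldots,x^{2e-2})^{\mathsf T}$. Differentiating the second
equation of \eqref{eq:half1} gives
\begin{equation}\label{eq:diff}
\sum_i\partial_lw_i(t)\;\nu(w_i(t))=\partial_ly_l(t)\;\nu(y_l(t)).
\end{equation}
Any $e$ of the $\nu(y_l)$ are independent, so at $t=0$ this shows that
$dw_i\ne0$. The coefficients of $w_i(t)$ are therefore separable over
$k_0(w_i)$. Hence $\partial_lw_i(t)=\dot w_i(t)\,\partial_lw_i$, where
$\dot w_i(t)=dw_i(t)/dw_i$. Put also $\dot y_l(t)=\partial_ly_l(t)$.

Define a matrix $\Lambda$ over $K[[t]]$ by
\begin{equation}\label{eq:Lambda}
\Lambda\,\nu(x)=\dot x(t)\,\nu(x(t))
\end{equation}
for $x=w_1,\ldots,w_e$. By \eqref{eq:diff} and its value at $t=0$, equation
\eqref{eq:Lambda} also holds for $x=y_1,\ldots,y_M$. Thus the coefficients of
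$\Lambda$ lie both in $K_1\cdots K_e$ and in $K_{e+1}\cdots K_{2e}$, and hence
in $k_0$.

Taking square roots in the rows of $\Lambda$, we obtain polynomials
$P_0,\ldots,P_{e-1}$ over $k_0((t^{1/2}))$, of degree less than $e$, with
$P_j(x)^2=\dot x(t)\,x(t)^{2j}$ for all these $x$. Each $x$ is transcendental
over $k_0((t^{1/2}))$, and $\dot x(0)=1$. So $\varrho=P_1/P_0$ satisfies
\[
x(t)=\varrho(x),\qquad P_{e-1}=P_0\,\varrho^{e-1},\qquad \varrho'=P_0^2\ne0 .
\]
By the second identity, the numerator and denominator of $\varrho$ in lowest
terms have degree at most one. By the third, the denominator is constant.
Hence $\varrho(X)=\lambda X+\mu$, where $\lambda,\mu\in k_0[[t]]$,
$\lambda(0)=1$ and $\mu(0)=0$. By symmetry, every coordinate of $y^{(l)}$
moves by $\varrho$.

\smallskip
\emph{Step 2: this affine map is the identity.}
By the binomial theorem, $h(\varrho(x))=\varrho_*(h(x))+h(\mu)$, where
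$\varrho_*$ is an additive triangular polynomial map of $G$ with diagonal
$\lambda,\lambda^3,\ldots,\lambda^{2e-1}$. The first equation of
\eqref{eq:half1} gives
\begin{equation}\label{eq:affine}
\varrho_*(a_l)+a_l=\sigma_l(t)+\varrho_*(\sigma_l)+e\,h(\mu).
\end{equation}
The right side has coefficients in $k_0$, and $a_l$ is generic in $H$ over
$k_0$. So the left side is constant on $H$. Evaluating at $0\in H$ shows that
both sides vanish.

The first coordinate that is not identically zero on $H$ now gives
$\lambda^{2j-1}=1$ for some $j$, so $\lambda=1$. Adding the right sides of
\eqref{eq:affine} for $l<M$ and for $M$, we obtain
\[
h(p_l(t))=\varrho_*(h(p_l))=h(p_l+\mu)+h(\mu).
\]
The first coordinate gives $p_l(t)=p_l$. The second gives
$\mu p_l(p_l+\mu)=0$, so $\mu=0$. Thus $y(t)$ and $w(t)$ are constant. By
\eqref{eq:half1}, so is $\Sigma(u(t))$, and hence $u(t)=u$. The same argument
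applied to \eqref{eq:half2} gives $\tilde u(t)=\tilde u$. Therefore $z(t)=z$,
a contradiction.
\end{proof}

We now use this device $d-1$ times with the same $z$. Let $\cZ$ be the
irreducible variety over $k$ whose generic point consists of a generic $z$ and
$d-1$ independent generic points of $L_z$. It involves $N=(d-1)(2M+2)$ targets
$\bal=(\alpha_1,\ldots,\alpha_{d-1})\in H^N$, and the number of locators is
\[
d+Ne-(d-1)=Ne+1 .
\]
Let $E/k(z)$ be a finite separable extension. Since $L_z$ is absolutely
irreducible, $k(\cZ)\otimes_{k(z)}E$ is a field. Let $\cZ_E\to\cZ$ be a cover
with this function field.

\begin{proposition}\label{prop:curve}
For every such $E$, including $E=k(z)$, the map $\cZ_E\to H^N$ is dominant,
and its generic fibre is an absolutely irreducible curve.
\end{proposition}

\begin{proof}
Suppose that $\alpha_1,\ldots,\alpha_j$ are independent and generic in $A$,
where $0\le j<d-1$. Put $k_1=\overline{k(\alpha_1,\ldots,\alpha_j)}$. By
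Lemma~\ref{lem:link}, $z$ has transcendence degree $d-j>0$ over $k_1$. The
locus of $\alpha_{j+1}$ over $k_1$ is irreducible and contains $D_z$. It
differs from $D_z$ by Lemma~\ref{lem:rigid}, so it is $A$. By induction $\bal$
is generic, and the generic fibre has dimension one.

Take two generic points of $\cZ_E$ above $\bal$ that are algebraically
independent over $k(\bal)$. Let $z,z'$ be their free locators. Then $z'$ is
not algebraic over $k(z)$, so $D_z\ne D_{z'}$ by Lemma~\ref{lem:rigid}. Every
$\alpha_j$ lies in $D_z\cap D_{z'}$. Hence
\[
(d-1)\dim A+2=\td_kk(z,z',\bal)\le2d+(d-1)(\dim A-2).
\]
The two ends are equal. It follows that $z,z'$ are independent, and that the
remaining coordinates form $d-1$ independent generic points of
$L_z\times_AL_{z'}$. This variety is absolutely irreducible, and $E\otimes_kE$
is a domain. So the pair of points is unique up to $k$-isomorphism. In other
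words, the square of the generic fibre is irreducible.
\end{proof}

\subsection{From generic targets to all targets}

We pass from finite binary spaces to algebraic groups by an ultraproduct, in
the manner of Hrushovski and Wagner \cite{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $r>em$, then $\rho_r\le em<re+1$. Otherwise any $r$ syndromes lie in an
$r$-dimensional binary subspace of $F^e$. So, if the theorem fails, there are
finite fields $F_i$ and binary subspaces $S_i\subseteq F_i^e$, of dimensions
$r_i\to\infty$, such that $S_i$ is not covered by $r_ie+1$ columns.

Let $\mathbf F$ and $\mathbf S\subseteq G(\mathbf F)$ be their ultraproducts
along a nonprincipal ultrafilter. Limits and the words ``almost all'' refer to
this ultrafilter. The field $\mathbf F$ is perfect; let $k$ be its algebraic
closure. Let $H$ be the identity component of the Zariski closure of the
infinite group $\mathbf S$. Then $H$ has positive dimension and is defined
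over $\mathbf F$. The group $\mathbf S^0=\mathbf S\cap H$ is dense in $H$, and
it is an ultraproduct of subgroups $S_i^0\subseteq S_i$.

The limit of the uniform probability measures on $(S_i^0)^N$ is finitely
additive and translation invariant. We claim that every proper closed subset
of $H^N$ has measure zero. Otherwise, take an irreducible closed set $Y\ne H^N$
of positive measure and least dimension. Its translates by $(\mathbf S^0)^N$
have equal measures, and distinct translates meet in measure zero. So there
are only finitely many translates. The stabilizer of $Y$ then contains a
finite-index subgroup of $(\mathbf S^0)^N$. Such a subgroup is dense in the
connected group $H^N$, so $Y=H^N$, a contradiction.

The variety $\cZ$ attached to $H$ is Galois-stable, so it is defined over
$\mathbf F$. It yields varieties $\cZ_i$ over $F_i$ for almost all $i$. Divide
$p$ into $\kappa$ blocks $p^{(1)},\ldots,p^{(\kappa)}$ of $e+1$ locators each.
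Say that a point of $\cZ_i(F_i)$ \emph{serves} $s\in S_i$ if
$s+\Sigma(p^{(j)})\in\Sigma(F_i^e)$ for some $j$. Call
$(\bal,s)\in(S_i^0)^N\times S_i$ \emph{good} if the $N$ entries of $\bal$ are
$\F_2$-independent, the fibre of $\cZ_i(F_i)$ above $\bal$ is nonempty, and at
least $4/5$ of the points of this fibre serve $s$.

For each $i$, choose $s_i\in S_i$ for which the fewest $\bal$ are good. Put
$s=(s_i)\in\mathbf S$. Consider the equations
\begin{equation}\label{eq:serve}
\Sigma(x)=s+\Sigma(p^{(j)}),\qquad (x,p^{(j)})\in\A^{2e+1}.
\end{equation}
For any value of $s$ in a finite field, they have $q^{e+1}+O(q^{e+1/2})$
solutions, by \eqref{eq:weil}. Every component has dimension at least $e+1$.
Hence \eqref{eq:serve} defines an absolutely irreducible variety, and by
specialization the same holds over $k$. Adjoining a solution $x$ for each $j$
therefore gives a Galois extension $E/k(z)$ with group $S_e^\kappa$.

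Apply Proposition~\ref{prop:curve}. For all $\bal\in H^N(\mathbf F)$ outside a
proper closed set, the following statements hold. The entries of $\bal$ are
$\F_2$-independent. The reduced fibre of $\cZ$ above $\bal$ is an absolutely
irreducible curve. Over a smooth dense open part of this curve, the equations
\eqref{eq:serve} define an absolutely irreducible \'etale $S_e^\kappa$-cover.

These statements pass to $F_i$ for almost all $i$, with equations of bounded
number and degree. A rational point of the open part serves $s_i$ when one of
the $\kappa$ components of its Frobenius is trivial. Since $|F_i|\to\infty$,
Lemma~\ref{lem:cheb} shows that the proportion of points not serving $s_i$
tends to
\[
(1-1/e!)^\kappa<\exp(-2)<1/5 .
\]
So the $\bal$ that are not good for $s$ lie in a proper closed subset of
$H^N$, which has measure zero.

By the choice of $s_i$, for almost all $i$ at least $4/5$ of all pairs in
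$(S_i^0)^N\times S_i$ are good. Fix such an $i$. Some $\bal$ is good for at
least $4/5$ of the elements of $S_i$. Averaging over its fibre, we find a
point that serves at least $16/25$ of $S_i$. This is more than half, so the
served elements span $S_i$. Use $r_i-N$ of them to extend $\bal$ to a basis.
The chosen point covers $\bal$ with $Ne+1$ locators, and each further basis
element needs at most $e$ more. Thus $S_i$ is covered by $r_ie+1$ columns, a
contradiction.
\end{proof}

\section{Consequences}\label{sec:consequences}

We first record the exact values, which completes the proof of
Theorem~\ref{thm:lower}.

\begin{corollary}\label{cor:exact}
Suppose that $e=2$ and $r\ge1$, or that $e\ge3$ and $r\ge r_0(e)$. Then
\[
\rho_r\bigl(\BCH(e,m)\bigr)=re+1
\]
for all sufficiently large $m$. In particular, $\rho_3(\BCH(2,m))=7$ for all
sufficiently large odd $m$.
\end{corollary}

\begin{proof}
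The lower bound was proved in Section~\ref{sec:lower}. The upper bound is
\eqref{eq:known} for $e=2$ and Theorem~\ref{thm:upper} for $e\ge3$.
\end{proof}

Since Theorem~\ref{thm:upper} holds for every $m$, it also removes the
dependence on $r$ from the threshold for the upper bound in \eqref{eq:known}.

\begin{corollary}\label{cor:uniform}
For every $e\ge3$ there exists $m_1(e)$ such that
$\rho_r(\BCH(e,m))\le re+e-1$ for all $m\ge m_1(e)$ and all $r\ge1$.
\end{corollary}

\begin{proof}
Use \eqref{eq:known} for the finitely many $r<r_0(e)$, and
Theorem~\ref{thm:upper} for the others.
\end{proof}

\begin{remark}
Some restriction on $r$ is needed in Theorem~\ref{thm:upper}. By
\eqref{eq:known}, for large $m$ the excess $\rho_r-re$ equals $e-1$ when
$r\le2$, and it is at least $\lceil e/2\rceil-1$ when $r=3$. For $r\ge4$ we
know of no lower bound above $re+1$, so it is natural to ask whether one can
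take $r_0(e)=4$. Our method does not decide this, because it selects generic
targets from a large space, while for small $r$ every special configuration of
targets has to be treated.
\end{remark}

\end{document}
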